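\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}_3}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\chr}{char}
\DeclareMathOperator{\sing}{sing}

\begin{document}
\title{On quartics with divisor classes of order three}
\author{Claude}
\date{Autonomous unpublished manuscript}
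\maketitle

\begin{abstract}
We find the equations of all normal quartic hypersurfaces with a divisor class of order three, in every dimension and every characteristic. Three-divisible sets of cusps on quartic surfaces occur in exactly three configurations, except in characteristic three, where there is a fourth one with nine cusps.
\end{abstract}

{\renewcommand{\thefootnote}{}
\footnotetext{2020 {\it Mathematics Subject Classification.} 14J17, 14J70, 14C20.}
\footnotetext{{\it Key words.} quartic, cusp, class group, determinantal equation.}}

\section{Introduction}

The purpose of this paper is to classify the elements of order three in the divisor class group $\Cl(Y)$ of a normal quartic $Y\subset\PP_N$, $N\geq2$, over an algebraically closed field $k$.

The question comes from surfaces. A \emph{cusp} is a point with completed local ring $k[[x,y,z]]/(xy-z^3)$. We call a non-empty set of cusps \emph{three-divisible} if it is precisely the set where some class $\delta\in\Cl(Y)$ of order three fails to be Cartier. For a surface with only rational double points this is the usual notion: with a suitable labelling of the $(-2)$-curves over these cusps, $\sum(E_i'+2E_i'')$ is divisible by three on the minimal resolution.

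Barth \cite{b1,b2} showed that a complex quartic surface has at most eight cusps, and that its three-divisible sets have six elements. Barth and Rams \cite{br1} proved that a quartic with such a set is a component of a sextic $S'S''-S^3=0$. From this Rams \cite[Thm~4.1]{r} derived a $2\times2$ determinantal equation, for complex quartics all of whose singularities are cusps. His theorem places the six cusps on a twisted cubic or on three concurrent lines. The lattices of the underlying K3 surfaces are described in \cite{gp}, and cusps on K3 surfaces in positive characteristic are studied in \cite{ks1,ks2,sz}. For plane quartics with a class of order three see \cite{bc}, which describes the general such pair, and \cite{lr}.

We solve the problem with no restriction on the singularities of the normal quartic, on $N$, or on the characteristic. The answer (Theorem~\ref{main}) is as follows.

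\medskip
\noindent
\emph{The group $\Cl(Y)$ has an element of order three if and only if $Y$ has an equation
\begin{equation}\label{first}
\det\begin{bmatrix}
\lambda & L' & F'\\
L'' & -R & L'^2\\
F'' & L''^2 & \lambda^2R+2\lambda L'L''
\end{bmatrix}=0,\qquad \lambda\in\{0,1\},
\end{equation}
or $\chr k=3$, $N\geq3$, and in suitable coordinates $Y$ has an equation
\begin{equation}\label{second}
x_0^2F'F''+F''x_1^3+F'x_2^3+x_0x_3^3=0 .
\end{equation}
Here $L',L'',F',F''$ are linear forms and $R$ is a quadratic form. Each such equation defines a class of order three, and every class of order three arises in this way.}

\medskip
It follows (Theorem~\ref{config}) that a three-divisible set on a normal quartic surface consists of six points on a twisted cubic, of three pairs on concurrent lines, of two triples on skew lines, or, only in characteristic three, of nine points on a smooth quadric. All these possibilities occur.

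For $\lambda=1$ equation (\ref{first}) reduces to the equation of Rams. The case $\lambda=0$ gives the skew lines. It occurs over $\CC$ and is missing from \cite[Thm~4.1]{r}, so our result also corrects that theorem (Example~\ref{skew}). As applications we show that the moduli space of complex quartic surfaces with a three-divisible set is rational, and we bound the codes of quartic surfaces in all characteristics.

The use of two contact cubics and a residual quadric is due to Barth and Rams \cite{br1,br2}, and the idea of restricting the cubics to that quadric is taken from \cite{r}. We have to do this for arbitrarily degenerate cubics. We also need new arguments for their existence, because $Y$ need not be a K3 surface.

\section{Classes of order three and contact cubics}

Throughout, $Y=\{f=0\}\subset\PP_N$ is a normal quartic, $H$ is the hyperplane class, and $\dv G$ is the divisor cut out on $Y$ by a form $G$. Since $Y$ is projectively normal, each effective Weil divisor of class $mH$ is cut out by a form of degree $m$. For $m\leq3$ this form is unique up to a scalar. A general plane meets $Y$ in a smooth curve. Linear forms are allowed to be dependent or zero.

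We begin by attaching a class to each of the two equations. Let $M$ be the matrix in (\ref{first}), for the moment with any $\lambda\in k$, and put
\begin{equation}\label{cubics}
S'=L'^3+F'R,\qquad S''=L''^3+F''R,\qquad S=L'L''+\lambda R .
\end{equation}
The determinant of $M$ is
\begin{equation}\label{phi}
\Phi=F''L'^3+F'L''^3+F'F''R-3\lambda L'^2L''^2-3\lambda^2L'L''R-\lambda^3R^2,
\end{equation}
and $S'S''-S^3=R\,\Phi$. If $\lambda\neq0$, then replacing $(\lambda,R,F',F'')$ by $(1,\lambda R,F'/\lambda,F''/\lambda)$ preserves $S',S'',S$ and rescales $\Phi$. Thus the values $\lambda=0,1$ suffice.

\begin{lemma}\label{lemfirst}
Suppose that $f=\Phi$, and let $\FF$ be the cokernel of
$$M:\OO(-2)\oplus\OO(-3)^{2}\longrightarrow\OO(-2)\oplus\OO(-1)^{2}$$
on $\PP_N$. Then $\FF=\OO_Y(\delta)$ for a class $\delta$ of order three, and $\dv S'=3C'$ with $C'\in|H+\delta|$. If $C$ is a smooth plane section of $Y$, then $\delta|_C\neq0$ and every section of $\FF(1)|_C$ extends to $Y$.
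\end{lemma}

\begin{proof}
The sheaf $\FF$ is Cohen--Macaulay, and $M$ has rank two at the smooth points of $Y$. So $\FF$ is reflexive of rank one on $Y$. Let $e_1,e_2,e_3$ be the images of the basis vectors. The resolution shows that $H^0(\FF)=0$ and that $e_2,e_3$ form a basis of $H^0(\FF(1))$. The same holds on $C$. It remains to prove that $\dv S'=3\dv e_3$.

Regard $L',L'',F',F'',R$ as coordinates on $\mathbb A^5$, and let $U$ be the smooth fourfold $\{\Phi=0,\ d\Phi\neq0\}$. The cokernel of $M$ is a line bundle $\FF_U$ on $U$. The cofactors of each column of $M$ define a homomorphism $\FF_U\to\OO_U$. For the third column it sends $e_1$ to $S''$ and $e_3$ to $-S$. For the first column it sends $e_3$ to $S'$.

Where $S''\neq0$, the former map is an isomorphism and $S'=S^3/S''$, so $e_3^3$ and $S'$ have the same divisor. Where $S'\neq0$, neither of them vanishes. The remaining set $S'=S''=S=0$ has dimension at most two, as one sees by treating $R\neq0$ and $R=0$ separately. Hence there is an isomorphism $\FF_U^{\otimes3}\cong\OO_U$ that takes $e_3^3$ to $S'$. By the chain rule, our five forms map the punctured affine cone over $Y_\reg$ into $U$. Pulling back the isomorphism completes the proof.
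\end{proof}

Now let $\chr k=3$ and let $f$ be the polynomial in (\ref{second}). In this case we put
\begin{equation}\label{cubics3}
S'=x_1^3+x_0^2F',\qquad S''=x_2^3+x_0^2F'',\qquad S=x_1x_2-x_0x_3 .
\end{equation}
Then
\begin{equation}\label{df}
S'S''-S^3=x_0^2f,\qquad df=S''dF'+S'dF''+(2x_0F'F''+x_3^3)\,dx_0 .
\end{equation}
For a point $p$ we write $\partial_p=\sum p_i\,\partial/\partial x_i$.

\begin{lemma}\label{lemsecond}
In this situation $\dv S'=3C'$, and the class $\delta=C'-H$ has order three. Let $\Pi$ be a plane that meets $Y$ in a smooth curve $C$. Then $x_0,F',F''$ are independent on $\Pi$, and $\delta|_C\neq0$. Exactly two points $p\in\Pi$ satisfy $\partial_p^2f|_\Pi=0$, and for one of them $\partial_pf|_\Pi$ is proportional to $S'|_\Pi$.
\end{lemma}

\begin{proof}
By the first identity in (\ref{df}), a point of $Y$ with $S'=S''=0$ is singular or satisfies $x_0=x_1=x_2=0$. These points form a set of codimension at least two in $Y$. Elsewhere $S'$ is a unit or a unit times $S^3$, so $\dv S'$ is divisible by three.

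If $x_0,F',F''$ were dependent on $\Pi$, the partial derivatives of $f|_\Pi$ would be combinations of two cubics. They would have a common zero, and by Euler's formula $C$ would be singular. So the three forms are coordinates on $\Pi$. In particular $dS'\neq0$ on $\Pi$, and $S'|_\Pi$ is not a cube. This gives $\delta|_C\neq0$.

For $p=(\alpha:\beta:\gamma)$ in these coordinates we have
$$\partial_p^2f|_\Pi=2\alpha^2F'F''+\alpha\beta x_0F''+\alpha\gamma x_0F'+2\beta\gamma x_0^2 .$$
This vanishes only for $(0:1:0)$ and $(0:0:1)$. The corresponding first derivatives are $S''$ and $S'$.
\end{proof}

\begin{definition}
A class of order three is of the \emph{first kind} if it arises from an equation of $Y$ as in Lemma~\ref{lemfirst}, and of the \emph{second kind} if it arises as in Lemma~\ref{lemsecond}.
\end{definition}

In both cases the class is $\frac13\dv S'-H$. For the converse we must produce contact cubics. We do this first on surfaces.

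\begin{lemma}\label{effective}
If $N=3$ and $3\delta=0$ in $\Cl(Y)$, then $|H+\delta|\neq\emptyset$.
\end{lemma}

\begin{proof}
If $Y$ is a cone over a plane quartic $C$, then $\Cl(Y)=\Pic(C)$ and Riemann--Roch on $C$ applies. Assume that $Y$ is not a cone.

Let $\pi:X\to Y$ be the minimal resolution, with exceptional curves $E_1,\dots,E_r$, canonical class $K$ and Picard number $\rho\geq r+1$. We write $H$ also for $\pi^*H$. Since $K_Y=0$ and $K.E_i\geq0$, we have $K=-D$ for an effective divisor $D=\sum d_iE_i$.

The proper transform $G$ of a divisor of class $\delta$ satisfies $3G\sim\sum a_iE_i$ with $a_i\in\ZZ$. For each integral vector $b\equiv a \pmod 3$, adding exceptional curves to $G$ gives a divisor $G_b$ with $3G_b\sim\sum b_iE_i$. We have $h^2(H+G_b)=0$ because $H.(K-H-G_b)<0$. It therefore suffices to find $b$ such that
$$\chi_b:=\chi(H+G_b)=\chi(\OO_X)+2+\tfrac12G_b.(G_b-K)$$
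is positive.

\smallskip\noindent
Case 1: $D=0$. The singularities are rational double points, $X$ is a K3 surface, and $r\leq21$. Choose $b_i\in\{0,\pm1\}$. Each vertex of an ADE diagram has at most three neighbours, so $|3G_b.E_i|\leq5$, and hence $|G_b.E_i|\leq1$. This gives $G_b^2\geq-r/3\geq-7$ and $\chi_b\geq\frac12$.

\smallskip\noindent
Case 2: $D\neq0$. Then $X$ is birationally ruled over a curve of some genus $g$, so that $\chi(\OO_X)=1-g$ and $\rho=10-8g-K^2$. We first bound these invariants (compare \cite{in}).

The class $K+H$ is nef. Otherwise, by the cone theorem, it is negative on a $(-1)$-curve or on the fibre of a $\PP_1$-bundle structure of $X$. Such a $(-1)$-curve would be contracted by $\pi$, contrary to minimality. In the other case the fibres would map to lines. All of them meet $E_1$, so $Y$ would be a cone. Thus $K^2+4=(K+H)^2\geq0$, and $\rho\geq2$ forces $g\leq1$.

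If $g=0$, then $h^0(H-D)\geq3$ by Riemann--Roch. So $|H-D|$ is given by all planes through one singular point. Projection from this point maps $Y$ dominantly to $\PP_2$, as $Y$ is not a cone. Hence $K+H$ is big and $K^2\geq-3$. In particular $r\leq12$ for both values of $g$.

A curve with $K.E_i>0$ is a component of $D$, so $\sum K.E_i\leq K.D=-K^2$. By adjunction
$$s:=-\sum E_i^2=\sum\bigl(K.E_i+2-2p_a(E_i)\bigr)\leq-K^2+2(\rho-1)=18-16g-3K^2 .$$
Thus $s\leq27$ if $g=0$, and $s\leq14$ if $g=1$.

Now choose the $b_i$ independently at random. If $3\mid a_i$, put $b_i=0$. If $a_i\equiv\varepsilon=\pm1 \pmod 3$, put $b_i=\varepsilon$ with probability $\frac23$ and $b_i=-2\varepsilon$ with probability $\frac13$. This variable has mean $0$ and variance $2$. The mean of $\chi_b$ is therefore
$$3-g+\frac19\sum_{3\nmid a_i}E_i^2\ \geq\ 3-g-\frac s9\ \geq\ 0 .$$

Suppose that no $\chi_b$ is positive. Then all the values that occur are zero, and equality holds throughout. So no $a_i$ is divisible by three, and $p_a(E_i)=0$ for all $i$. Since $\chi_b$ is constant on a product of two-point sets, the coefficient $\frac19E_i.E_j$ of $b_ib_j$ vanishes for $i\neq j$. Adjunction now reads $-2=(1-d_i)E_i^2$. Hence every $d_i$ is zero, a contradiction.
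\end{proof}

\section{The equation of the quartic}

Let $\delta\in\Cl(Y)$ have order three. We first find the equation under the assumption that $H+\delta$ and $H-\delta$ are effective, and then remove this assumption. One special case will recur.

\begin{lemma}\label{ratio}
Let $x,y$ be non-zero linear forms such that $\dv(y/x)$ is three times a divisor of class $\delta$. Then $\delta$ is of the first kind, with $\lambda=0$.
\end{lemma}

\begin{proof}
The forms are independent since $\delta\neq0$. The components of $\dv x$ and their multiplicities are given by the factors of $f$ modulo $x$. Only the one given by $y$ can occur in $\dv y$, so the others have multiplicities divisible by three. Thus $f\equiv yz^3 \pmod x$, and likewise $f\equiv xw^3\pmod y$, for linear forms $z,w$. It follows that $f=xw^3+yz^3+xyR$. This is (\ref{phi}) with $\lambda=0$ and $(L',L'',F',F'')=(w,z,y,x)$. On $Y$ we have $S'=-z^3y/x$, so the associated class is $\delta$.
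\end{proof}

Take any $C'\in|H+\delta|$ and $C''\in|H-\delta|$. As in \cite{br1}, let the cubics $S',S''$ and the quadric $S$ cut out $3C'$, $3C''$ and $C'+C''$. After scaling them we have
\begin{equation}\label{residual}
S'S''-S^3=Rf
\end{equation}
for a quadratic form $R$. Neither $S'$ nor $S''$ is a cube, because $\delta\neq0$. If one of them has the form $x^2y$, then Lemma~\ref{ratio} applies.

\begin{lemma}\label{cubes}
Let $R\neq0$ and let $G$ be an irreducible factor of $R$. Then $S'$ and $S''$ are cubes of linear forms modulo $G$.
\end{lemma}

\begin{proof}
We treat $S'$, and may assume that $G\nmid S'$. Let $Z$ be a component of $\{G=S'=0\}$. If $R$ defines two distinct hyperplanes, assume that $Z$ is not their intersection. In the two-dimensional regular local ring $\OO_{\PP_N,Z}$ the element $S'$ is prime to $Rf$. So (\ref{residual}) gives the relation
$$i_Z(S',R)+i_Z(S',f)=3\,i_Z(S',S)$$
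between intersection multiplicities. The second term is the multiplicity of $Z$ in $3C'$. The first is $i_Z(S',G)$ or twice this number. Hence $3\mid i_Z(S',G)$.

If $G$ is linear, then all factors of the cubic $S'$ modulo $G$, except possibly one linear factor, have multiplicity divisible by three. So this cubic is a cube. If $G$ is quadratic, it defines a smooth quadric of positive dimension or a cone over one. This is a projectively normal variety with class group $\ZZ$ or $\ZZ^2$. One third of the divisor of $S'$ on it is therefore a hyperplane section.
\end{proof}

\begin{proposition}\label{equation}
If $H+\delta$ and $H-\delta$ are effective, then $\delta$ is of the first or of the second kind.
\end{proposition}

\begin{proof}
If $R=0$, then $S'S''=S^3$. Unique factorization shows that $S'=x^2y$ for linear forms $x,y$, and we are done. Let $R\neq0$. It is enough to find linear forms with
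\begin{equation}\label{congr}
S'\equiv L'^3,\qquad S''\equiv L''^3,\qquad S\equiv L'L''\pmod R .
\end{equation}
Indeed, we then have (\ref{cubics}), so (\ref{residual}) gives $f=\Phi$, and the associated class is $C'-H=\delta$.

\smallskip\noindent
Case 1: $R$ is reduced. By Lemma~\ref{cubes} we can solve (\ref{congr}) modulo each irreducible factor of $R$: the third congruence follows from $S^3\equiv(L'L'')^3$ after multiplying $L'$ by a cube root of unity. Suppose that there are two factors $R_1,R_2$. On the linear space $R_1=R_2=0$ the two solutions differ by a substitution $(L',L'')\mapsto(\zeta L',\zeta^{-1}L'')$ with $\zeta^3=1$. This remains true if $L'$ or $L''$ vanishes there. After modifying one solution by this substitution, the two glue to a solution modulo $R$.

\smallskip\noindent
Case 2: $R=x^2$. Take $x$ as one of the coordinates. Solving (\ref{congr}) modulo $x$ gives
$$S'=a^3+xA,\qquad S''=b^3+xB,\qquad S=ab+xc,$$
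where $a,b$ are linear forms in the other coordinates. From (\ref{residual}) we obtain
\begin{equation}\label{order1}
a^3B+b^3A\equiv3a^2b^2c\pmod x .
\end{equation}

(a) Let $a,b$ be independent. Then there are constants $\alpha,\beta$ with
$$A\equiv\alpha a^2,\qquad B\equiv\beta b^2,\qquad 3c\equiv\beta a+\alpha b\pmod x .$$
If $\chr k\neq3$, the forms $L'=a+\alpha x/3$ and $L''=b+\beta x/3$ solve (\ref{congr}). If $\chr k=3$, then $\alpha=\beta=0$, so $S'=a^3+x^2F'$ and $S''=b^3+x^2F''$. When $c=\gamma_0x+\gamma_1a+\gamma_2b$, the forms $L'=a+\gamma_2x$ and $L''=b+\gamma_1x$ solve (\ref{congr}). Otherwise we can take $x,a,b,-c$ as the coordinates $x_0,\dots,x_3$. Then (\ref{cubics3}) holds, and $\delta$ is of the second kind.

(b) Let exactly one of $a,b$ be zero, say $a$. By (\ref{order1}) we have $x\mid A$. So $S'=x^2y$, and Lemma~\ref{ratio} applies.

(c) In the remaining cases we claim that, after replacing $(S'',S,f)$ by $(t^3S'',tS,t^3f)$ for some $t\in k^*$,
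$$b=a\qquad\text{and}\qquad A+B\equiv3ac\pmod x .$$
If $a,b$ are non-zero and proportional, this follows from (\ref{order1}). If $a=b=0$, then $f=AB-xc^3$. As $f$ is irreducible, $A$ and $B$ are prime to $xc$. Let $Z_A,Z_B$ be the cycles they cut out on the hyperplane $x=0$. Then $\dv x=Z_A+Z_B$ and $\dv A\equiv Z_A\pmod3$. Since $\dv(xA)=3C'$, we get $Z_A\equiv Z_B\pmod 3$. Both cycles are effective of degree two, so they are equal. Thus $A$ and $B$ are proportional modulo $x$, and the claim follows.

Write $B=3ac+xn-A$ with a linear form $n$. Then (\ref{residual}) gives
$$f=na^3-xc^3+xnA-3a^2c^2+3acA-A^2 .$$
This is (\ref{phi}) for the new data $(\lambda,L',L'',F',F'',R)=(1,a,-c,x,n,A)$. Their first contact cubic is again $a^3+xA$, so the associated class is $\delta$.
\end{proof}

To pass to $N\geq4$, fix a plane $\Pi$ such that $C=Y\cap\Pi$ is a smooth curve. The three-dimensional linear spaces containing $\Pi$ are parametrized by $B=\PP_{N-3}$. They cut out quartic surfaces $Y_b$. Each $Y_b$ has the smooth plane section $C$, so it has isolated singularities and is normal. Let $\overline Y$ be the generic member, considered over the algebraic closure of $k(B)$.

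\begin{lemma}\label{extend}
Let $\LL$ be a line bundle on $Y_\reg$ with $\deg\LL|_C\leq4$ and $\LL|_C\not\cong\OO_C(1)$. If a section $s_0\in H^0(C,\LL)$, defined over $k$, extends to $\overline Y_\reg$, then it extends to $Y_\reg$.
\end{lemma}

\begin{proof}
Let $W=\{(y,b):y\in(Y_b)_\reg\}\subset Y_\reg\times B$. It contains $C\times B$, and it is smooth over $B$ with irreducible fibres. By flat base change $s_0$ has an extension $s$ to the generic fibre of $W\to B$.

Suppose that $s$ has a pole of order $m>0$ over a prime divisor $\Gamma\subset B$ with local equation $t$. For general $b\in\Gamma$, the section $t^ms$ restricts to a non-zero section of $\LL$ on $(Y_b)_\reg$. It vanishes on $C$, since $t^ms=t^ms_0$ on $C\times B$. Its divisor has degree at most four, so it equals $C$. This gives $\LL|_C\cong\OO_C(1)$, a contradiction.

So $s$ is regular on $W$. The map $W\to Y$ is an isomorphism over the complement of $C\cup\bigcup_b\sing(Y_b)$. This set has dimension at most $N-3=\dim Y-2$, so $s$ defines a section on $Y_\reg$.
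\end{proof}

\begin{thm}\label{main}
Let $Y\subset\PP_N$, $N\geq2$, be a normal quartic over an algebraically closed field. The elements of order three in $\Cl(Y)$ are exactly the classes $\frac13\dv S'-H$, where either
\begin{itemize}
\item $Y$ is given by (\ref{first}) and $S'=L'^3+F'R$, or
\item $\chr k=3$, $N\geq3$, $Y$ is given by (\ref{second}) in suitable coordinates, and $S'=x_1^3+x_0^2F'$.
\end{itemize}
\end{thm}

\begin{proof}
These classes have order three by Lemmas~\ref{lemfirst} and~\ref{lemsecond}. For the converse, by Proposition~\ref{equation}, it suffices to show that $H+\delta$ is effective for every $\delta$ of order three. For $N=2$ this is Riemann--Roch, and for $N=3$ it is Lemma~\ref{effective}. So the theorem holds for surfaces over every algebraically closed field.

Let $N\geq4$. If $\delta$ were trivial on $\overline Y$, then Lemma~\ref{extend} for $\LL=\OO(\delta)$ would make $\delta$ effective, hence zero. So $\delta$ has order three on $\overline Y$, and there it is of the first or the second kind. In either case $\delta|_C\neq0$.

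For the first kind, every section of $\OO_C(H+\delta)$ extends to $\overline Y$ by Lemma~\ref{lemfirst}. For the second kind, the two points $p$ of Lemma~\ref{lemsecond} are the solutions of equations with coefficients in $k$, so they are defined over $k$. Hence so is the divisor $C'|_C$, which is one third of the divisor of $\partial_pf$ on $C$. In both cases some non-zero section of $\OO_C(H+\delta)$, defined over $k$, extends to $\overline Y$. By Lemma~\ref{extend} it extends to $Y$.
\end{proof}

\section{Position of the cusps}

For $\lambda=1$ we use the quadrics of \cite{r}:
$$Q_{12}=L'F''-L''^2,\qquad Q_{21}=L''F'-L'^2,\qquad Q_{22}=F'F''-L'L'' .$$
Let $C_3$ be the scheme they define. Clearing the first row and column of $M$ leaves, up to sign, the matrix
\begin{equation}\label{small}
\begin{bmatrix} S& Q_{21}\\ Q_{12}&Q_{22}-S\end{bmatrix}.
\end{equation}

\begin{thm}\label{config}
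Let $\Sigma$ be a three-divisible set of cusps on a normal quartic surface $Y$, whose other singularities are arbitrary. Then exactly one of the following holds.

\smallskip\noindent
{\rm({\bf I})} $Y$ is given by the determinant of (\ref{small}), $C_3$ is a twisted cubic, and $\Sigma=S\cap C_3$ consists of six points.

\smallskip\noindent
{\rm({\bf II})} $Y$ is given by the determinant of (\ref{small}), $C_3$ consists of three non-coplanar lines through a point outside $Y$, and $\Sigma=S\cap C_3$ has two points on each line.

\smallskip\noindent
{\rm({\bf III})} In suitable coordinates $Y$ is given by $x_3x_0^3+x_2x_1^3+x_2x_3R=0$, and $\Sigma$ consists of three points on each of the skew lines $x_0=x_2=0$ and $x_1=x_3=0$.

\smallskip\noindent
{\rm({\bf IV})} $\chr k=3$, $Y$ is given by (\ref{second}), and $\Sigma=\sing(Y)$ consists of nine points on the smooth quadric $x_1x_2=x_0x_3$.

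\smallskip\noindent
Types {\rm(I)--(III)} occur in every characteristic, and type {\rm(IV)} occurs in characteristic three.
\end{thm}

\begin{proof}
Apply Theorem~\ref{main} to a class $\delta$ that defines $\Sigma$. Suppose that it is of the first kind. The $2\times2$ minors of $M$ generate a Fitting ideal of $\OO_Y(\delta)$, and they vanish exactly where this sheaf is not free. Over $k[[x,y,z]]/(xy-z^3)$ the non-free reflexive modules of rank one are $(x,z)$ and $(y,z)$. They are presented by
\begin{equation}\label{local}
\begin{bmatrix}x&z\\ z^2&y\end{bmatrix}
\end{equation}
and its transpose. The entries generate the maximal ideal, so the minors of $M$ define the \emph{reduced} scheme $\Sigma$.

Let $\lambda=1$. Then $\Sigma=S\cap C_3$ as a scheme. The quadrics $Q_{ij}$ are singular at each common zero of $L',L'',F',F''$, so $S$ contains no such point. Hence there is at most one common zero. If there is none, we have (I). If there is one, then $\Phi=-S^2\neq0$ there, and $C_3$ is the cone over a plane section of a twisted cubic. This section has length three and is not contained in a line. Each line of the cone meets $S$. Since $\Sigma$ is reduced, $C_3$ is smooth and transversal to $S$ at the points of intersection. This is (II).

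Let $\lambda=0$. The minors generate the ideal
$$(L',F')\cdot(L'',F'')+(S',S'').$$
At a common zero of the four linear forms this would be a proper ideal that is not maximal. So the forms are independent, and we call them $x_0,\dots,x_3$ in the order $L',L'',F',F''$. Then $\Sigma$ is cut out by $S''$ on the line $L'=F'=0$ and by $S'$ on the line $L''=F''=0$. This is (III).

Now let $\delta$ be of the second kind. Since $x_0,F',F''$ are independent, (\ref{df}) shows that $Y$ is smooth along $x_0=0$. It also shows that in the chart $x_0=1$ the singular locus is $S=S'=S''=0$. In the coordinates $x_1,x_2$ on the quadric $S$, this scheme is
$$x_1^3+F'(1,x_1,x_2,x_1x_2)=x_2^3+F''(1,x_1,x_2,x_1x_2)=0 .$$
These plane cubics do not meet at infinity, so it has length nine.

Both $C'$ and $C''=\dv S-C'$ pass through each singular point $P$. If $\delta$ were Cartier at $P$, both divisors would be Cartier there, and $S$ would lie in $\mathfrak m_P^2$. This is impossible, because the quadric $S$ is smooth and $Y$ is singular at $P$. Hence $\Sigma=\sing(Y)$. Finally, $S'S''=S^3$ defines a cusp at $P$ only if $S',S'',S$ are local coordinates. So the nine points are distinct, and we have (IV).

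The four configurations are visibly different. Their existence is shown in Sect.~\ref{examples}.
\end{proof}

\begin{remark}
In characteristic zero the quadric $S$ in (I) and (II) can be chosen smooth, as in \cite{r}. A general member of $|H+\delta|$ is defined by a general combination of the rows of (\ref{small}). It is smooth outside $\Sigma$ by Bertini's theorem, and at $\Sigma$ by (\ref{local}). So it lies on a smooth quadric, which we take as $S$ in (\ref{residual}). Then case 2(c) of Proposition~\ref{equation} does not arise, and Lemma~\ref{ratio} and the second kind are excluded by the type of $\Sigma$. The remaining cases keep $S$.
\end{remark}

\begin{cor}
{\rm(i)} If $\chr k\neq3$, the normal quartics in $\PP_N$ with a class of order three form an irreducible family. In every characteristic, so do the normal quartic surfaces with a three-divisible set of six cusps.

\noindent
{\rm(ii)} Over $\CC$, the moduli space of pairs $(Y,\Sigma)$ as in Theorem~\ref{config}, up to projective equivalence, is rational of dimension seven.
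\end{cor}

\begin{proof}
(i) The data in (\ref{phi}), with $\lambda\in k$, form an affine space. Its image contains both families. By Example~\ref{general} its general point gives a normal quartic, which for $N=3$ is of type (I).

(ii) We may restrict to type (I) and use $L',L'',F',F''$ as coordinates. The equation becomes $T^2=\Delta$. Here $T=2S-Q_{22}$ is a general quadric, and $\Delta=Q_{22}^2-4Q_{12}Q_{21}$ is the discriminant of binary cubics. The six points determine the twisted cubic. Given this curve, $Y$ determines $T$ up to sign: if $T^2-\Delta=c(T_1^2-\Delta)$, then $c=1$ because $\Delta$ is irreducible.

The moduli space is thus birational to $(V_6\oplus V_2)/(PGL_2\times\{\pm1\})$, where $V_m$ denotes the binary forms of degree $m$ in $u,v$. Move the second component to the form $b\,uv$. This reduces the group to an extension of $(\ZZ/2)^2$ by the diagonal torus. Let $a_{-3},\dots,a_3$ be the weight coordinates on $V_6$. The field of torus invariants is freely generated by
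$$b,\quad a_0,\quad a_1a_{-1},\quad a_2a_{-1}^2,\quad a_{-2}a_1^2,\quad a_3a_{-1}^3,\quad a_{-3}a_1^3 .$$
The group $(\ZZ/2)^2$ permutes these generators up to sign. After diagonalizing this linear action, the invariant field is generated by a lattice of Laurent monomials, so it is rational.
\end{proof}

\section{Codes of quartics}

Let $Y$ be a normal quartic surface with $q$ cusps. Its \emph{code} is the group of classes $\delta$ with $3\delta=0$ that are Cartier outside the cusps. Taking local classes maps it to $\F^q$. This map is injective, because the loci of non-Cartier points computed in the proof of Theorem~\ref{config} are never empty. For complex quartics with only cusps, part (i) below is contained in \cite{b2} and \cite[Thm~5.1]{r}.

\begin{thm}\label{codes}
{\rm(i)} Let $\chr k\neq3$. Then the code has dimension at most two and $q\leq8$. If $q=8$, the code is spanned, up to order and signs of the coordinates, by $(1,1,1,1,1,1,0,0)$ and $(0,0,1,1,-1,-1,1,1)$.

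\noindent
{\rm(ii)} Let $\chr k=3$. Then the code has dimension at most three, and this bound is attained.
\end{thm}

\begin{proof}
Let the code have dimension $\kappa$ and support of size $n$. If $\kappa>0$ and all non-zero words have weight six, then adding up the weights gives $6(3^\kappa-1)=2\cdot3^{\kappa-1}n$. So $\kappa\leq2$. For $\kappa=2$ we get $n=8$, and each non-zero word vanishes at exactly two points of the support. This determines the code.

(i) By Theorem~\ref{config} all weights are six. Let $q\geq8$. The resolution $X$ has at least $16$ exceptional curves, so it is a K3 surface by the proof of Lemma~\ref{effective}. We now use the standard count (cf. \cite{b1,t}). The group $\Pic(X)/3$ embeds in the non-degenerate quadratic space $H^2_{\text{\'et}}(X,\mu_3)$ of dimension $22$. The classes $H,E_1',\dots,E_q'$ span a non-degenerate subspace. In its orthogonal complement the classes $E_i'-E_i''$ span a totally isotropic subspace of dimension $q-\kappa$. Hence $2(q-\kappa)\leq21-q$, which forces $q=8$ and $\kappa=2$.

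(ii) If some word has weight nine, then $q=9$ by Theorem~\ref{config}. By the Griesmer bound, a four-dimensional ternary code with weights at least six has length at least $6+2+1+1=10$. So $\kappa\leq3$. Equality holds in Example~\ref{nine}.
\end{proof}

\section{Examples}\label{examples}

\begin{example}[Type (III) over $\CC$]\label{skew}
Consider the quartic
$$x_3x_0^3+x_2x_1^3+x_2x_3(x_2^2+x_3^2)=0 .$$
A singular point with $x_2x_3\neq0$ would have $x_0=x_1=0$, and would be a multiple root of the binary form $x_2x_3(x_2^2+x_3^2)$. So there is none. On $x_2x_3=0$ the singular points are
$$(0:-\zeta:0:1),\qquad(-\zeta:0:1:0),\qquad\zeta^3=1 .$$
Near the first three the equation reads $x_2(x_1^3+1+x_2^2)=-x_0^3$, so they are cusps. By symmetry so are the other three. By Lemma~\ref{lemfirst} and the description of the minors in Theorem~\ref{config}, the six cusps form a three-divisible set.

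This surface satisfies the hypotheses of \cite[Thm~4.1]{r}. It has three collinear cusps, which is impossible in types (I) and (II). The omission goes back to Case 2 in the proof of \cite[Lemma~2.2]{r}, where the degree of a line enters as $4$ instead of $1$. The last two of the four sets listed in \cite[Example~5.1]{r} are also of type (III).
\end{example}

\begin{example}[Types (I)--(III) in every characteristic]\label{general}
Put $\lambda=0$, $L'=x_0$, $F'=x_2$, $F''=x_3$. Let $L''$ be $x_1$ or $x_0$, and let $R$ be general. A singularity at a given point with $x_2x_3\neq0$ imposes four independent conditions on $R$, so there is no such singular point. The other singular points are given by $L'=F'=S''=0$ and $L''=F''=S'=0$. They are finite in number, so $Y$ is normal. For $L''=x_1$ they are six cusps, as in Example~\ref{skew}, and we obtain type (III).

Normality is an open condition. It therefore holds for general data with $\lambda=1$, and also for general such data in which the four linear forms do not involve $x_1$. Taking cones or plane sections gives normal members for all $N$. In both families of surfaces, $S\cap C_3$ consists in general of six reduced points with $R=-L'L''\neq0$. The identities
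$$S'=F'S-L'Q_{21},\qquad S''=F''S-L''Q_{12},\qquad L'Q_{22}=F'Q_{12}+L''Q_{21}$$
show that $S',S'',S$ are local coordinates at these points. So the points are cusps, and we obtain types (I) and (II).
\end{example}

\begin{example}[Type (IV)]\label{nine}
Let $\chr k=3$, and put $F'=-x_1$, $F''=-x_2$ in (\ref{second}):
$$x_0^2x_1x_2-x_1^3x_2-x_1x_2^3+x_0x_3^3=0 .$$
By (\ref{df}) the singular points are $(1:a:b:ab)$ with $a,b\in\F$. At each of them $S',S'',S$ are local coordinates. So they are nine cusps, and they form a three-divisible set.

For $c\in\F$ the equation restricts to $x_0(x_3-cx_2)^3$ on the plane $x_1=cx_0$, and symmetrically on the plane $x_2=cx_0$. By Lemma~\ref{ratio} the functions
$$\frac{x_1-x_0}{x_1},\qquad\frac{x_1+x_0}{x_1},\qquad\frac{x_2-x_0}{x_2}$$
define three words of type (III). Their supports are $\{a\neq-1\}$, $\{a\neq1\}$ and $\{b\neq-1\}$. The first two words are independent. A combination of them that vanishes at the cusps with $a=\pm1$, $b=-1$ is zero, so the third word is not in their span. Thus the code has dimension three.
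\end{example}

\end{document}
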